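\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\blk}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Additive charge conservation in three dimensions:\\
a short proof of the classification of\\ constant Yang--Baxter solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hietarinta, Martin and Rowell classified the invertible solutions of the
constant Yang--Baxter equation in three dimensions that conserve an additive
charge. We give a short proof of their theorem, including the existence of
every solution, that can be checked by hand. If both $2\times2$ blocks of a
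solution are scalar, a dimension count shows that it is a rank-one
perturbation of a scalar. All other solutions share one normal form, in which
the entries can be read off in succession. The thirteen entries of the
original list fall into three families.
\end{abstract}

\section{Introduction}

Let $V=\CC^N$. The constant Yang--Baxter equation for an invertible operator
$R$ on $V\otimes V$ is $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$. In terms of
$S=\check R=PR$, where $P$ is the flip, it becomes
\begin{equation}\label{braid}
S_1S_2S_1=S_2S_1S_2,\qquad S_1=S\otimes1,\quad S_2=1\otimes S .
\end{equation}
By a \emph{solution} we always mean an invertible one.

Hietarinta found all solutions for $N=2$ \cite{H92} and the upper triangular
ones for $N=3$ \cite{H93}. Martin and Rowell \cite{MR} treated every $N$ under
\emph{strict charge conservation} (SCC), which asks that
$\bra{ij}S\ket{kl}=0$ unless $\{i,j\}=\{k,l\}$. Hietarinta, Martin and Rowell
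\cite{HMR} then weakened this to \emph{additive charge conservation} (ACC),
\[
\bra{ij}S\ket{kl}=0\quad\text{unless}\quad i+j=k+l,
\]
and listed all ACC solutions with $N=3$ that are not SCC. A different
enlargement of SCC is studied in \cite{MAR}, and equivalences between solutions
of these kinds in \cite{MR26}.

The proof in \cite{HMR}, the only one we know of, works through 109 cubic
equations. It has six cases, according to which of the four non-SCC entries
vanish. One case splits into seven, several split again, and many branches end
in a contradiction. The substitutions showing that the surviving matrices are
solutions are not displayed.

We prove the same theorem with the help of two observations.
\begin{enumerate}
\item If both $2\times2$ blocks of $S$ are scalar, no elimination is needed.
The operator $S_1S_2$ carries the image of $S_1-1$ into that of $S_2-1$, and
after scaling this forces $S-1$ to have rank one. This settles the generic
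case of \cite{HMR}, and its empty cases 2, 3.2, 4 and 5.1, together.
\item Every other solution can be brought by symmetries to a single normal
form. In it, seven equations that are linear in the non-SCC entries (with their
symmetric images) determine $S$, apart from one product given by an eighth
equation. No branch is empty, and only quadratics have to be factored.
\end{enumerate}

The list of solutions, the block notation and the symmetries are due to
\cite{HMR}. The classification of the $2\times 2$ blocks goes back to
\cite{MR} and is used in Case~5 of \cite{HMR}. The construction of
Temperley--Lieb solutions from rank-one operators is classical \cite{G,K}. That
the generic solution is of this kind was noticed in \cite{HMR} after it had
been computed; here we prove this first and deduce the formula. No result of
these papers is assumed.

Section~\ref{setup} fixes notation and symmetries. Section~\ref{solutions}
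proves the classification, Theorem~\ref{main}. Section~\ref{compare} matches it
with the list in \cite{HMR}. The entries of \eqref{braid} are derived, up to
symmetry, in the Appendix.

\section{The setup}\label{setup}

\subsection{Block form}

From now on $V$ has basis $\ket0,\ket1,\ket2$. Order the basis of $V\otimes V$
as $00;\ 01,10;\ 02,11,20;\ 12,21;\ 22$. An ACC operator is then block
diagonal, and we list its blocks:
\[
S=[\alpha]\blk{a&b\\c&d}\blk{A&x&B\\y&m&z\\C&w&D}\blk{a'&b'\\c'&d'}[\alpha'].
\]
The \emph{mixing parameters} $x,y,z,w$ are the $x_1,x_2,x_3,x_4$ of \cite{HMR}.
They all vanish exactly when $S$ is SCC. We call $(\alpha,a,b,c,d)$ and
$(\alpha',a',b',c',d')$ the first and second \emph{ends} of $S$. An end is
\emph{scalar} if $b=c=0$ and $a=d=\alpha$.

\subsection{Symmetries}\label{syms}

The ACC solutions are preserved by nonzero scaling and by three commuting
involutions. These are transposition $T$, conjugation $L$ by
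$\ket{ij}\mapsto\ket{ji}$, and conjugation $J$ by
$\ket{ij}\mapsto\ket{2-j,2-i}$. They act as follows, with $T$ and $L$ treating
both ends alike:
\begin{align*}
T&:\ b\leftrightarrow c,\quad B\leftrightarrow C,\quad
     x\leftrightarrow y,\quad z\leftrightarrow w;\\
L&:\ a\leftrightarrow d,\quad b\leftrightarrow c,\quad A\leftrightarrow D,\quad
     B\leftrightarrow C,\quad x\leftrightarrow w,\quad y\leftrightarrow z;\\
J&:\ \text{exchanges the ends and fixes the middle block.}
\end{align*}
They generate the same group as the symmetries of \cite{HMR}, whose
02-symmetry is $LJ$.

\section{The solutions}\label{solutions}

Equation \eqref{braid} is equivalent to the equations (P), (E), (F) of the
Appendix together with their images under the symmetries. We write
$(\mathrm{E}3)^L$ for the image of (E3) under $L$, and so on.

If $ad\ne0$, then (P1), (E7) and their $L$-images give $b=c=0$ and
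$a=d=\alpha$. If $ad=0$, invertibility gives $bc\neq0$. So in any solution
\begin{equation}\label{ends}
\text{each end is either scalar or has } ad=0,\ bc\ne0 .
\end{equation}
We first suppose that both ends are scalar.

\subsection{Case 1: two scalar ends}

\begin{proposition}\label{case1}
Up to scaling, the non-SCC solutions with two scalar ends are exactly
\begin{equation}\tag{I}\label{famI}
S=1+uv,\qquad u=\sum_{i=0}^2u_i\ket{i,2-i},\quad v=\sum_{i=0}^2v_i\bra{i,2-i},
\end{equation}
where the products $p_i=u_iv_i$ satisfy
$p_0p_2=p_1^2=-(1+p_0+p_1+p_2)\neq0$.
\end{proposition}

\begin{proof}
The operators $S_1,S_2$ multiply $\ket{012}$ by $\alpha,\alpha'$, so
\eqref{braid} gives $\alpha=\alpha'$. Scale this value to $1$. Then $U=S-1$
vanishes outside the middle block. Its image $W$ is an $S$-invariant subspace
of the span of $\ket{02},\ket{11},\ket{20}$. By \eqref{braid} we have
$S_1S_2U_1=U_2S_1S_2$, and hence
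\[
S_1S_2(W\otimes V)\subseteq V\otimes W .
\]

For $k=0,1,2$ let $W_k$ consist of the vectors of $W$ with no $\ket{k,2-k}$
component. If $\xi\in W_k$, then $\xi\otimes\ket k$ involves only words
$\ket{i,2-i,k}$ with $i\neq k$, and $S_2$ fixes these. Thus
$S\xi\otimes\ket k\in V\otimes W$. But $\ket{i,2-i,k}$ can occur in a vector of
$V\otimes W$ only when $i=k$. Therefore
\[
SW_k\subseteq W\cap\CC\ket{k,2-k}.
\]
If $\dim W\ge2$, then every $W_k$ is nonzero, so $W$ contains all three vectors
$\ket{k,2-k}$. Then $W_k$ is a plane that $S$ maps into a line, which is
impossible. Since $U\neq0$, it has rank one, say $U=uv$.

For any $U$ of this form, $U^2=\delta U$ and $\det S=1+\delta$, where
$\delta=p_0+p_1+p_2$. Moreover
\[
U_2(u\otimes\ket k)=u_kv_{2-k}\,\ket k\otimes u,\qquad
U_1(\ket k\otimes u)=u_{2-k}v_k\,u\otimes\ket k .
\]
With $\Theta=\operatorname{diag}(1+\delta+p_kp_{2-k})_{k=0,1,2}$, it follows that
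\[
S_1S_2S_1-S_2S_1S_2=(1+\delta)(U_1-U_2)+U_1U_2U_1-U_2U_1U_2
=U\otimes\Theta-\Theta\otimes U .
\]
As $S$ is not SCC, some nonzero entry of $U$ changes the first letter of a
word, which $\Theta\otimes U$ never does. So the right side vanishes if and only
if $\Theta=0$.
\end{proof}

\subsection{A normal form for the other solutions}

\begin{lemma}\label{normal}
A non-SCC solution with a non-scalar end can be transformed by $T,L,J$ so that
\begin{equation}\label{nf}
w=D=d=0,\qquad xz=0,\qquad y,\,b,\,c,\,B,\,C\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
We use the equations (P) and (E) at a non-scalar end, where $ad=0$ and
$bc\ne0$. By (P3) and $(\mathrm P3)^T$ we have $xz=yw=0$. The symmetries
permute the mixing parameters transitively, so we may assume $y\neq0$. Then
$w=0$, and (E2) gives $C\neq0$.

If $z=0$, then (E4) gives $B\ne0$, and $(\mathrm E3)^L$ reads $yDB=0$, so $D=0$.
If $z\ne0$, then $x=0$, $(\mathrm E2)^L$ gives $B\neq0$, and (E10) gives $AD=0$.
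In this situation $L$ preserves the conditions found so far, so we may again
take $D=0$.

Now $(\mathrm F4)^L$ and $(\mathrm F4)^{LJ}$ read $c'dd'=cdd'=0$. One of $c,c'$
is nonzero, so $dd'=0$. Applying $J$ if necessary we get $d=0$, and then
$bc\ne0$ by invertibility.
\end{proof}

It remains to solve the equations under \eqref{nf}, for $z=0$ and for $z\ne0$.
When verifying solutions we may ignore (P). Indeed (P1)--(P6) and their images
follow from \eqref{ends} and $xz=yw=0$, while (P7) follows from (F6) and
$(\mathrm F6)^L$.

\subsection{Case 2: $z=0$}

\begin{proposition}\label{case2}
Up to scaling, the solutions satisfying \eqref{nf} with $z=0$ are exactly
\begin{equation}\tag{II}\label{famII}
[1]\blk{1-q&b\\c&0}\blk{A&x&b^2\\y&m&0\\c^2&0&0}\blk{t^2-q&tb\\tc&0}[t^2],
\end{equation}
where $q=bc\neq0$, $y\ne0$, $A=(1-q)(1-m)$, $xy=A(m+q)$, and either
\[
\text{\rm(a)}\ \ (q,t)=(m^2,1)\qquad\text{or}\qquad
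\text{\rm(b)}\ \ (q,t)=(\omega m,\omega^2m)\ \text{ with }\ \omega^2+\omega+1=0 .
\]
\end{proposition}

\begin{proof}
Scale to $\alpha=1$ and put $q=bc$, $t=b'/b$. We read off, in order,
\[
\begin{array}{ll}
(\mathrm E2),\ (\mathrm E4),\ (\mathrm E4)^J: & C=c^2,\quad B=b^2,\quad
   \alpha'=t^2,\ \text{ so } t\neq0;\\[2pt]
(\mathrm E5)^J: & d'=0;\\[2pt]
(\mathrm F2),\ (\mathrm F2)^J: & m^2=cb'=c'b,\ \text{ so } c'=tc,\quad m^2=qt;\\[2pt]
(\mathrm E1),\ (\mathrm E1)^J: & a=1-q,\quad a'=t^2-q;\\[2pt]
(\mathrm E3),\ (\mathrm E6): & A=a(1-m),\quad xy=a(1-m)(m+q);\\[2pt]
(\mathrm F1): & (1-t)(m+q+t)=0 .
\end{array}
\]
If $t=1$ we have (a). Otherwise $q/m$ and $t/m$ have sum $-1$ and product $1$,
which is (b).

For the converse, allow also $y=0$, so that the family is stable under $T$. It
is stable under $J$ followed by division by $t^2$ as well. In (a) this changes
nothing. In (b), where $t^2=qm$, it replaces $(b,c,q,m,t)$ by
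$(b/t,c/t,1/m,1/q,1/t)$. Hence it suffices to check (E), (F) and their
$L$-images. Every monomial in (E) and (F) contains one of $x,y,a,a',A$. So every
monomial in an $L$-image contains one of $w,z,d,d',D$, and vanishes.

Equations (E1)--(E4), (E6), (F1) and (F2) were solved above, and (E7) holds
since $a=1-q$. Equations (E5), (E9), (E10), (F6) and (F7) read $0=0$. Equation
(E8) follows from $1-q^2-A=a(m+q)$. Finally, the left sides of (F3), (F4), (F5)
are multiples of
\[
(1-t^2)(t^2-qm),\qquad (1-m)(m+q)+t(A-a'),\qquad m(1-m)(m+q)+q(q-t^2).
\]
In (a) these vanish because $t=1$, $q=m^2$ and $(1-m)(m+q)=m(1-q)=a'-A$. In (b)
they vanish because $t^2=qm$, $q^2=mt$, $m+q=-t$ and $A-a'=1-m$.
\end{proof}

\subsection{Case 3: $z\neq0$}

\begin{proposition}\label{case3}
Up to scaling, the solutions satisfying \eqref{nf} with $z\neq0$ are exactly
\begin{equation}\tag{III}\label{famIII}
[\alpha]\blk{1-q&b\\c&0}\blk{1-q&0&\alpha b/c\\y&1&z\\c^2/\alpha&0&0}X,
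\end{equation}
where $q=bc\ne0$, $\alpha\in\{1,-q\}$, $yz\neq0$, and the second end $X$ is one of
\[
\text{\rm(a)}\ \blk{1-q&b\\c&0}[\alpha],\qquad
\text{\rm(b)}\ \blk{1&0\\0&1}[1],\qquad
\text{\rm(c)}\ \blk{0&qb\\c/q&1-q}[1].
\]
In {\rm(c)} we require $q^3=\alpha$ and $q\ne1$. We also require
$y=-zc^2/\alpha$, except in {\rm(a)} with $q=1$.
\end{proposition}

\begin{proof}
Here $x=w=D=0$. The middle block has determinant $-mBC$, so we can scale to
$m=1$. Consider the equations linear in the mixing parameters, namely
(E1)--(E5), (F1), (F2) and their images. Those linear in $x,w$ are trivial. The
others are
\begin{gather}
c(\alpha-a)=bC,\quad C(\alpha-d)=c^2,\quad
b(\alpha-d)=cB,\quad B(\alpha-a)=b^2,\label{l1}\\
y(\alpha a-\alpha A-a)=zAC,\quad d(\alpha-1)=0,\quad ybd=zc(a-A),\label{l2}\\
a\bigl(yB+z(1-A)\bigr)=0,\quad d(y+zC)=0,\label{l3}\\
c(1-a')=c'(1-a),\quad b(1-d')=b'(1-d),\label{l4}\\
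y\bigl(1-cb'-d'(1-A)\bigr)+zaC=0,\quad z(1-cb'-a)+yd'B=0,\label{l5}
\end{gather}
and their $J$-images. Here \eqref{l3} is (E4) and $(\mathrm E4)^L$, simplified
using \eqref{l1}.

At the first end $d=0$. With $q=bc$, equations \eqref{l1} and \eqref{l2} at this
end are equivalent to
\begin{equation}\label{first}
a=A=\alpha-q/\alpha,\qquad C=c^2/\alpha,\qquad B=\alpha b/c,\qquad A(y+zC)=0 .
\end{equation}
In particular $BC=q$. Next, \eqref{l4} gives $b'=b(1-d')$, and
$\eqref{l3}^J$ gives $yd'B=-zqd'$. Substituting both into the second equation of
\eqref{l5} leaves $A=1-q$. By \eqref{first}, $(\alpha-1)(\alpha+q)=0$.

If $d'=0$, then \eqref{first} holds at the second end too. Since $b'=b$ and
$b'c'=BC=q$, the two ends coincide, and we have (a). If $d'\ne0$, then
$\alpha'=1$ and $y=-zC$ by $\eqref{l2}^J$ and $\eqref{l3}^J$. By \eqref{ends},
either the second end is scalar, which is (b), or $a'=0$. In the last case
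\eqref{l4} gives $c'=c/q$, and $\eqref{l1}^J$ gives $c'=b'C$ and $B=b'^2$.
Hence $b'c'=q$, so $b'=qb$ and $d'=1-q$. Now $c'=b'C$ says $\alpha=q^3$, and we
have (c).

Conversely, take $S$ as in \eqref{famIII}. It satisfies \eqref{first}, and so
\eqref{l1}--\eqref{l3} hold at the first end, because $yB+z(1-A)=B(y+zC)$. In
(a), $J$ fixes $S$, and \eqref{l4}, \eqref{l5} reduce to $A(y+zC)=0$. In (b) and
(c) we have $y=-zC$ and $\alpha'=1$. Then \eqref{l4}, \eqref{l5} and their
$J$-images reduce to $b'=b(1-d')$ and $bc'=1-a'$, which hold. The $J$-images of
\eqref{l1}--\eqref{l3} are immediate in (b). In (c) they follow from $c'=b'C$,
$B=b'^2$ and $b'c'=q$.

In the remaining equations, (E6)--(E10), (F3)--(F7) and their images, all terms
containing mixing parameters vanish. The nontrivial equations (E) then say
that, for each end and each diagonal entry $e$ of its $2\times2$ block,
\[
e(e+bc-1)=e(\alpha^2-\alpha e-bc)=A(\alpha^2-\alpha A-q)=0 .
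\]
These hold because $\alpha,\alpha'\in\{1,-q\}$ and a nonzero $e$ has either
$(e,bc)=(1-q,q)$ or $(e,bc,\alpha)=(1,0,1)$. On putting $a=A$, $d=D=0$ and
$bc=BC=q$, the equations (F) and their images vanish identically except for
\begin{gather*}
Ab'(A-a'-d')=Ac'(A-a'-d')=0,\\
A\bigl(e(A-e)+q-b'c'\bigr)=0\qquad(e=a',d').
\end{gather*}
These hold in (a) and (c), where $\{a',d'\}=\{A,0\}$ and $b'c'=q$. They also
hold in (b), where $b'=c'=0$ and $e=1$.
\end{proof}

All the matrices in the three propositions are invertible and not SCC.
Combining the propositions with Lemma~\ref{normal} gives the classification.

\begin{theorem}[Hietarinta--Martin--Rowell]\label{main}
An operator on $\CC^3\otimes\CC^3$ is an invertible solution of \eqref{braid}
satisfying ACC but not SCC if and only if, up to the symmetries of
\S\ref{syms}, it belongs to one of the families \eqref{famI}, \eqref{famII},
\eqref{famIII}.\qed
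\end{theorem}

\section{Comparison with the original list}\label{compare}

Table~\ref{dict} divides our families into the thirteen nonempty entries of
\cite[Table~1]{HMR}. In each row, the operation shown turns our matrix into the
block form displayed there. So Theorem~\ref{main} is their theorem, with the
same notion of equivalence.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|lll}
name in \cite{HMR} & part of our list & operation & their parameters\\ \hline
1 & I & none & $\hat a=1+p_0,\ \hat\beta=1/p_1$\\ \hline
3.1.1 & II(a), $x\ne0$ & $TL$ & $\hat a=m$\\
6.2.1 & II(a), $m=\pm1$ & $TL$ & $\hat\epsilon=m$\\
3.1.2 & II(b), $x\ne0$ & $TL$ & $\hat a=m,\ \hat\omega=\omega$\\
6.2.1$'$ & II(b), $q=1$ & $TL$ & $\hat\omega=m$\\
6.2.2 & II(b), $m=1$ & $TL$ & $\hat\omega=t$\\ \hline
5.4.a & III(a), $q\ne1$, $\alpha=1$ & none & \\
5.4.b & III(a), $q\ne1$, $\alpha=-q$ & divide by $\alpha$
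      & $\hat b=b/\alpha,\ \hat c=c/\alpha$\\
5.7 & III(a), $q=1$ & divide by $\alpha$ & $\hat b=b/\alpha,\ \hat\epsilon=\alpha$\\
5.2.1 & III(b), $\alpha=1$ & $J$ & \\
5.2.2 & III(b), $\alpha=-q$ & $J$ & \\
5.5.1.1 & III(c), $\alpha=1$ & $LJ$ & $\hat c=qb,\ \hat\omega=q$\\
5.5.1.2 & III(c), $\alpha=-q$ & $LJ$ & $\hat c=qb,\ \hat\varsigma=\alpha$
\end{tabular}
\caption{The two lists. Hats mark the parameters of \cite{HMR}. Unless stated,
$\hat b=b$ and $\hat c=c$. Their free mixing parameters are the corresponding
entries of the transformed matrix.}\label{dict}
\end{table}

Two points need comment. First, in \eqref{famII} we have $x=0$ exactly when
$(1-q)(1-m)(m+q)=0$. This means $m=\pm1$ in (a), and $q=1$ or $m=1$ in (b), so
the five rows exhaust the family. Second, the middle block of \eqref{famI} is
\[
\blk{1+p_0&x&xz/p_1\\ p_0p_1/x&1+p_1&z\\ p_1^3/(xz)&p_1p_2/z&1+p_2},
\]
where $x=u_0v_1$ and $z=u_1v_2$ are arbitrary nonzero numbers. The conditions on
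the $p_i$ can be written $(1+p_0)(1+p_2)=-p_1\ne0$ and $p_0p_2=p_1^2$. The first
gives $1+p_2=-1/(\hat a\hat\beta)$. The second then becomes
$\hat\beta^2\hat a(\hat a-1)+\hat\beta(\hat a-1)+\hat a=0$, the constraint on
solution~1 of \cite{HMR}.

\appendix
\section{Appendix: The equations up to symmetry}

Write $S^{ij}_{kl}=\bra{ij}S\ket{kl}$, taken to be zero if an index lies outside
$\{0,1,2\}$. Both sides of \eqref{braid} preserve the sum of the letters of a
word. For words $i_1i_2i_3$ and $j_1j_2j_3$ with the same sum, the corresponding
entry of \eqref{braid} is
\[
\sum_p S^{i_1i_2}_{p,\,i_1+i_2-p}\,S^{i_1+i_2-p,\,i_3}_{j_1+j_2-p,\,j_3}\,
       S^{p,\,j_1+j_2-p}_{j_1j_2}
=\sum_p S^{i_2i_3}_{i_2+i_3-p,\,p}\,S^{i_1,\,i_2+i_3-p}_{j_1,\,j_2+j_3-p}\,
       S^{j_2+j_3-p,\,p}_{j_2j_3}.
\]
Each side has at most three terms. For example, the pair $(111,021)$ gives
$yd'A+m^2y+zaC=ycb'+myd'$, which is (F2) below.

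There are $2(1^2+3^2+6^2)+7^2=141$ such pairs. The symmetries permute the
equations: $T$ exchanges the two words, $L$ reverses both, and $J$ reverses both
and replaces each letter $i$ by $2-i$. One pair from each orbit therefore
suffices. The orbits of $(000,000)$, $(001,100)$, $(002,200)$ and $(012,210)$
contain $12$ pairs in all and give identities. The other $129$ pairs are
accounted for below.

\[
\renewcommand{\arraystretch}{1.12}
\begin{array}{lccl}
 & \text{pair} & \text{orbit size} & \text{equation}\\ \hline
(\mathrm P1)&001,010&8& abd=0\\
(\mathrm P2)&010,010\text{ and }101,101&2+2& ad(a-d)=0\\
(\mathrm P3)&011,101&8& cxz=abd\\
(\mathrm P4)&011,110&4& (a-d)xz=0\\
(\mathrm P5)&021,120&4& (a'-d')xz=0\\
(\mathrm P6)&012,120&8& b'xz=0\\
(\mathrm P7)&111,111&1& xy(d-d')=zw(a-a')\\ \hline
(\mathrm E1)&101,002&8& y\bigl(c(\alpha-a)-bC\bigr)=0\\
(\mathrm E2)&110,002&8& y\bigl(C(\alpha-d)-c^2\bigr)=0\\
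(\mathrm E3)&011,002&8& y(\alpha a-\alpha A-ma)=zAC\\
(\mathrm E4)&011,020&8& y(\alpha B-b^2)+z(ma-aA+AD)=0\\
(\mathrm E5)&101,020&4& yb(d-D)=zc(a-A)\\
(\mathrm E6)&011,011&4& a(am+bc-m^2)=\alpha xy+Azw\\
(\mathrm E7)&001,001&4& a(\alpha^2-\alpha a-bc)=0\\
(\mathrm E8)&002,002&4& A(\alpha^2-\alpha A-BC)=axy\\
(\mathrm E9)&020,020&2& AD(A-D)=azw-dxy\\
(\mathrm E10)&002,020&8& ABD+axz=0\\ \hline
(\mathrm F1)&111,012&4& y\bigl(c(m-a')-c'(m-a)\bigr)=0\\
(\mathrm F2)&111,021&8& y\bigl(m^2-cb'+d'(A-m)\bigr)+zaC=0\\
(\mathrm F3)&012,012&2& aa'(a-a')+A(bc-b'c')=0\\
(\mathrm F4)&012,021&8& bxy+b'(aA-aa'-Ad')=0\\
(\mathrm F5)&021,021&4& mxy+a(BC-b'c')+Ad'(A-d')=0\\
(\mathrm F6)&021,102&4& xy(d-d')=0\\
(\mathrm F7)&021,201&4& mxz+B(aD+Ad'-ad')=0
\end{array}
\]

\end{document}
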